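# Two distinct transitions of the square-lattice q-state clock models for q ≥ 9, and what a small neural network can detect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Jiang reported that a network with two hidden neurons detects two transitions in the 6- and 8-state clock models. We study both the transitions and their detection rigorously. For every q ≥ 9 we prove that the square-lattice clock model has two distinct transitions, and we give an explicit interval of temperatures inside the massless phase between them. The proof also gives β_c ≤ 1.76 for the XY model. For all q ≥ 3, we show that no network reading a fixed number of randomly chosen spins can locate the upper transition in the thermodynamic limit. With modified inputs, the same network locates both. Separation of the transitions for 5 ≤ q ≤ 8 is not proved here.

## I. Introduction

A discrete symmetry does not exclude a massless phase. For q ≥ 5, the two-dimensional q-state clock model is expected to order below a temperature T_c² and to be paramagnetic above a larger temperature T_c¹. Between them lies a Berezinskii–Kosterlitz–Thouless (BKT) phase [2].

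The numerical evidence for this picture is strong [3]. Ref. [1] recovered it for q = 6 and 8 with a very small neural network (NN). That network is trained only on the vectors (0,…,0) and (1,…,1), and then reads 200 randomly chosen spins. Its estimates of T_c¹ and T_c² rest on empirical crossing rules. Analytic studies of small networks in other settings appear in Ref. [4].

Much less has been proved. Fröhlich and Spencer established the intermediate phase for sufficiently large q [5]. Later proofs of the BKT transition of the XY model [6,7] use Lammers' delocalization theorem for graphs of degree three [8]. We know of no earlier proof for a specified small q on the square lattice.

Set β = 1/T and

β_9 = 1.77,  β_q = ln 2 / [2(1 − cos(2π/q))] for q ≠ 9.

Let m be the spontaneous magnetization, G the two-point function and |u| the graph distance.

**Theorem 1.** Let q ≥ 3.

(a) If β ≤ β_q, then m = 0 and G(u) → 0 as |u| → ∞.

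(b) If β ≥ 1.76, then G(u) ≥ 1/(8|u|) for u ≠ 0. This also holds for the XY model.

For q ≥ 10 one has β_q > 1.81. Hence **for every q ≥ 9** the interval 1.76 ≤ β ≤ β_q is massless, and

T_c² ≤ 1/β_q < 1/1.76 ≤ T_c¹.

**Theorem 2.** Let q ≥ 3.

(a) Let Φ be any function of the spins at n uniformly chosen sites of the L × L torus, with n fixed. For every T₀ > T_c², the mean of Φ converges to its mean over independent uniform spins as L → ∞, uniformly in T ≥ T₀.

(b) Suppose the NN classifies its two training vectors correctly. With the inputs of Sec. IV D, its labels switch at T_c¹ and T_c² in the limit L → ∞ followed by ε → 0.

We use the reflection clusters of Edwards–Sokal and Wolff [9]. Making two cluster systems exclude each other is an idea of Refs. [8,10]. Glazman and Lammers [10] do this on triangles, for Lipschitz functions with step weight x satisfying x² ≥ 1/2. Here the systems may share a triangle, provided that they do not cross. This weakens the condition enough to reach q = 9.

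Section II defines the models and Sec. III constructs the coupling. The theorems are proved in Sec. IV and discussed in Sec. V.

## II. The considered models

Put α = 2π/q and θ_u = αh_u, with h_u ∈ Z_q and u ∈ Z². The Boltzmann weight is ∏ exp[β cos(θ_u − θ_v)] over nearest neighbors.

Let G(u) be the infinite-volume limit of ⟨cos(θ_0 − θ_u)⟩ with free boundary conditions, and let χ = Σ_u G(u). Let m be the limit of ⟨cos θ_0⟩ with h = 0 outside Λ = [−N,N]². Define

T_c¹ = inf{T : χ < ∞},  T_c² = sup{T : m > 0}.

Both are positive and finite, by the Peierls argument and the high-temperature expansion.

We use four known results.

- **(G)** [11] For ferromagnetic cosine interactions and integer vectors a, b, one has ⟨cos a·θ⟩ ≥ 0 and Cov(cos a·θ, cos b·θ) ≥ 0. Thus ⟨cos a·θ⟩ increases when couplings increase, sites are identified, spins are pinned to 0, or XY spins are restricted to Z_q.
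- **(D)** [12] For XY ferromagnets with two-point function g, ⟨cos(θ₁+θ₂−θ₃−θ₄)⟩ ≤ g₁₃g₂₄ + g₁₄g₂₃.
- **(S)** [6, Theorem 1] For the XY model on Z², the two-point function either decays exponentially or is at least 1/(8|u|) for all u ≠ 0.
- **(B)** [13] For j ≥ 1, the modified Bessel functions satisfy 1 < I_j²/(I_{j−1}I_{j+1}) < (j+1)/j.

For each site v, let Δ_v be the triangle with *corner* v and other vertices e = v+(1,0) and n = v+(0,1). Give it the weight

w(h_e − h_v) w(h_n − h_v) d(h_e − h_n).

Every edge of Z² lies in exactly one Δ_v, and d is an added diagonal interaction. We need three auxiliary models.

| Model | Spins | w(k) | d(k) |
|---|---|---|---|
| (i) | Z_q, q ≠ 9 | exp(β_q cos αk) | w(k) |
| (ii) | Z_9 | exp(1.77 cos αk) | w(k)^{3/8} |
| (iii) | Z | I_k(1.76) | 0.877^{k²} |

Write μ_Λ for the measure with h = 0 outside Λ.

Let R be the reflection h ↦ −1−h. Put y(h) = sin α(h+½) on Z_q and y(h) = h+½ on Z, so that y(Rh) = −y(h). Call h *plus* if y(h) > 0, and *minus* if −h is plus. Only 0 is both.

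Label the orbit {j, Rj} by its representative j with y(j) ≥ 0. Define

K(i,j) = ln[w(i−j)/w(i+j+1)],  κ_j = K(0,j),

and define K′ and κ′_j in the same way from d.

On Z_q we have K(i,j) = 2βy(i)y(j), and y(j) ≥ y(0) for plus j. In model (iii), K(i,j) = Σ_{k=|i−j|}^{i+j} κ_k, and κ_k increases by (B). In all three models, therefore,

K(i,j) ≥ κ_i ≥ κ_0 ≥ κ′_0 > 0 for plus i, j.  (1)

## III. The constructed coupling

### A. Clusters on triangles

Fix the orbits of the three spins of a triangle. Their signs form an Ising triangle. Breaking the edge ij costs K_ij ≥ 0, given by K on the two sides and by K′ on the diagonal.

Relative to equal signs, giving vertex i the opposite sign has weight e^{−c_i}, where c_i = K_ij + K_il. Let c* = max c_i. Assign to the partitions of the triangle the weights

- e^{−c*} for no block, the *trivial* partition;
- e^{−c_l} − e^{−c*} for the block {i,j};
- 1 − Σ_i e^{−c_i} + 2e^{−c*} for the full block.

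If c₁ = c*, then c₁ ≤ c₂ + c₃, so the last weight is at least (1−e^{−c₂})(1−e^{−c₃}). All weights are thus nonnegative. The full block has positive weight when all three spins are plus. A spin fixed by R lies in a block with probability zero.

Summing over partitions whose blocks have constant sign recovers the triangle weight. Given h, sample the partitions independently with these weights. Blocks join sites into clusters. Applying R to a cluster contained in Λ preserves the joint weight.

Blocks of plus sites are *plus blocks*. The same construction applied to −h gives a second system, whose plus blocks we call *minus blocks*.

Let t⁺ be the conditional probability that a triangle has no plus block. It equals 1 if at most one spin is plus. Otherwise

t⁺ = e^{−c*} if all three are plus,

t⁺ = exp[−(K_ij − min{K_il, K_jl})₊] if only i, j are plus.  (2)

Define t⁻ likewise from −h. In Sec. IV we verify

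**(N)** t⁺ + t⁻ ≥ 1 unless all three spins are 0;

**(F)** e^{−2κ₀} + e^{−κ₀−κ′₀} ≥ 1.

### B. The clusters need not cross

Draw a two-site block along its edge, and a full block as a star inside its triangle.

**Lemma 3.** Under (N) and (F), the two systems can be coupled, given h, so that plus and minus paths do not cross. That is, their drawings become disjoint after a local splitting of sites.

*Proof.* Treat the triangles in increasing order of v₁+v₂. If a triangle is not identically zero, use (N) to couple its two partitions so that at most one color has a block.

For a zero triangle put x = e^{−κ₀} and δ = e^{−κ′₀}. In each system the trivial partition has probability x². Each of {v,e} and {v,n} has probability xδ − x².

With probability xδ − x², give {v,n} to one color and {v,e} to the other. The color receiving {v,n} is the one already attached to v by the western triangle Δ_{v−(1,0)}. If neither is attached, choose plus.

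Each color has remaining nontrivial mass 1 − xδ. By (F) this is at most x², so it can be matched with the trivial partition of the other color.

Each partition has its correct law conditionally on all earlier choices. Both systems therefore have their correct laws.

The colors can meet only at sites. The western and southern triangles each send at most one strand into v. A crossing needs four strands of alternating colors, in the cyclic order e, n, west, south. Our rule gives n and west the same color, which excludes this. ∎

### C. Non-crossing excludes order

Let ℓ be the line u₁+u₂ = 0. Put J_n = {(j,−j) : 1 ≤ j ≤ n} and Y_n = Σ_{u∈J_n} y(h_u).

**Proposition 4.** Under (N) and (F), the following is impossible:

**(O)** μ_Λ converges locally to a translation-invariant probability measure μ, and μ(Y_n ≤ 0) → 0.

*Proof.* Assume (O). We show that a reflection twist along J_n has both bounded and unbounded cost.

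*Step 1: percolation.* If no cluster meeting J_r reaches the exterior of Λ, reflecting these clusters reverses Y_r. This event therefore has probability at most 2μ_Λ(Y_r ≤ 0). Clusters reaching the exterior are plus.

Sample the partitions over μ. Letting Λ grow, we find that J_r meets an infinite plus cluster with probability tending to 1 as r → ∞.

*Step 2: uniqueness.* In a box Q, change every non-plus spin to 0. Give the full block to each triangle that meets Q and now has three plus spins. Make every other triangle containing a changed spin trivial. Such a triangle had at most one plus spin, so no plus connection is lost.

This local modification has positive conditional probability, and it joins all interior sites of Q. The Burton–Keane argument [14] therefore applies to every ergodic component of the Gibbs measure μ. There is at most one infinite plus cluster. The symmetry h ↦ −h gives Steps 1 and 2 for minus clusters as well.

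*Step 3: the twist has bounded cost.* Fix a large box B about the origin and let B_n = B + (n,−n). By Steps 1 and 2, each color joins B to B_n with probability at least 0.8, for every n.

Let E be the event that |y(h)| ≤ M on all triangles meeting B ∪ B_n. Choose M, independently of n, so that μ(E) ≥ 0.9. In the coupling of Lemma 3, take Λ large depending on n. Then, with probability at least 1/3, E holds and both connections occur away from the boundary.

Consider the first system, with all exterior sites identified. Call an incidence (Δ_u, u) with u ∈ J_n a *seam link*. Call a cycle *odd* if it uses an odd number of seam links. These links are exactly the strands cut by a segment just above ℓ that runs from B to B_n.

An odd cycle made of triangles not meeting B ∪ B_n would thus separate the two boxes. If it were plus, it would cross the minus connection, contrary to Lemma 3. Otherwise it would meet the plus connection of its own system, which is also impossible. So no such cycle exists on the event above.

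Given h ∈ E, the triangles meeting B ∪ B_n are all trivial with probability at least some c > 0 independent of n. They are conditionally independent of the other triangles of the same system. Hence

P(E, no odd cycle) ≥ c/3.  (3)

*Step 4: the twist has unbounded cost.* Define a twisted model in which Δ_u sees Rh_u in place of h_u, for each u ∈ J_n.

If there is no odd cycle, the partitions determine a choice of η_u ∈ {0,1}, vanishing outside Λ, with the following property. On each block of each triangle Δ, the quantity η_u + 1{(Δ,u) is a seam link} is constant modulo 2. Reflecting the spins with η_u = 1 is a weight-preserving injection into the twisted model, and it preserves E.

Let ξ be the configuration on ℓ, and let Uξ be ξ reflected by R on J_n. Let ψ(ξ) be the partition function of the edges above ℓ, and D(ξ) the weight of the diagonals within ℓ. The model is symmetric across ℓ, so ξ has law p(ξ) = ψ(ξ)²D(ξ)/Z.

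The twist replaces one factor ψ(ξ) by ψ(Uξ). Only two factors of D change under U. On E we thus have D(ξ) ≤ C²D(Uξ), with C independent of n. Consequently

P(E, no odd cycle) ≤ C Σ_ξ [p(ξ)p(Uξ)]^{1/2} ≤ 2C μ_Λ(Y_n ≤ 0)^{1/2}.

The last step splits the sum by the sign of Y_n, which U reverses, and applies Cauchy–Schwarz. Letting Λ grow and then n → ∞ contradicts (3). ∎

Step 4 is a classical form of the incompatibility of order and disorder parameters; compare Ref. [15].

## IV. Results

### A. Preparation of the local inequalities

Condition (N) is automatic unless at least two spins are plus and at least two are minus. Up to h ↦ −h and e ↔ n, the following cases remain. The formulas follow from (1) and (2).

**Two zeros.** If the third spin is neither plus nor minus, then t^± ≥ e^{−κ₀}, which exceeds ½ by (F). If it is a plus value k ≥ 1 at the corner, then t⁻ = 1. If it is k ≥ 1 at e, then

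t⁻ = exp[−(κ₀ − κ′_{k−1})₊],  t⁺ = exp[−κ_k − max{κ₀, κ′_k}].  (4)

The formula for t⁺ requires κ′_k ≤ κ_k, which holds wherever we use it.

**One zero.** The other spins are k and −l, with k, l ≥ 1 both plus. Write t^± = e^{−A^±}. If the zero is at the corner, then

A⁺ = (κ_k − min{κ_{l−1}, K′(k,l−1)})₊,

A⁻ = (κ_l − min{κ_{k−1}, K′(k−1,l)})₊.  (5)

Otherwise we may put k at the corner, and

A⁺ = (κ_k − κ′_{l−1})₊,  A⁻ = (κ′_l − κ_{k−1})₊.  (6)

By the arithmetic–geometric mean inequality, (N) holds if

A⁺A⁻ = 0  or  A⁺ + A⁻ ≤ 2 ln 2.  (7)

### B. The results associated with the clock models

**Model (i).** Here K′ = K and κ₀ = ½ ln 2, so (F) holds with equality. In (4), t⁻ = 1.

Both (5) and (6) reduce to A⁺ = (κ_k − κ_{l−1})₊ and A⁻ = (κ_l − κ_{k−1})₊. Since |y(j) − y(j−1)| ≤ 2y(0), we have |κ_j − κ_{j−1}| ≤ 2κ₀ = ln 2. This gives (7).

**Model (ii).** The plus values are 0, 1, 2, 3. To four decimals,

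| j | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| κ_j | 0.4141 | 1.0485 | 1.1924 | 0.7783 |
| κ′_j | 0.1553 | 0.3932 | 0.4471 | 0.2918 |

Condition (F) reads 0.4368 + 0.5659 > 1.

In (4), the sum t⁻ + t⁺ is 0.7720 + 0.2316 for k = 1 and 0.979 + 0.194 for k = 2. For k = 3, t⁻ = 1.

In (5), first let l = 1. Then A⁺ is at most 0.656, 0.779 and 0.487 for k = 1, 2 and 3. If l ≥ 2, then κ_{l−1} ≥ κ₁ and K′(k,l−1) ≥ 0.949κ_k, so A⁺ ≤ 0.144. The bounds on A⁻ follow by exchanging k and l. Thus A⁺ + A⁻ ≤ 1.312 < 2 ln 2.

In (6), A⁺ ≤ 1.193 and A⁻ ≤ 0.034. So (7) holds throughout.

*Proof of Theorem 1(a).* Let m̃ be the magnetization of model (i) or (ii). By (G), m̃ ≥ m for β ≤ β_q.

Also by (G), each ⟨cos a·θ⟩ decreases as Λ grows, and the sine expectations vanish by symmetry. Hence μ_Λ has a translation-invariant limit.

Pinning the spins outside large boxes about u and v shows that limsup ⟨cos(θ_u ± θ_v)⟩ ≤ m̃² as |u−v| → ∞. The average of these two expectations is ⟨cos θ_u cos θ_v⟩ ≥ m̃². Therefore

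⟨cos(θ_u ± θ_v)⟩ → m̃².  (8)

The variables y(h_u) thus have mean m̃ sin(α/2) and covariances tending to zero. If m̃ > 0, Chebyshev's inequality gives (O), contradicting Proposition 4.

So m = 0. The argument for (8) applies equally without diagonals, and with (G) it gives G(u) → 0. ∎

### C. The results associated with the XY model

**Model (iii).** The Bessel series at 1.76 gives

I₀ = 1.93787,  I₁ = 1.26766,  I₂ = 0.49734,  I₃ = 0.13735.

Hence κ₀, κ₁, κ₂ = 0.4244, 0.9357, 1.2868. Moreover K′(i,j) = γ(2i+1)(2j+1), with γ = −ln 0.877 = 0.13125.

Condition (F) reads 0.4279 + 0.5737 > 1.

In (4), t⁻ + t⁺ is 0.7459 + 0.2566 for k = 1 and 0.970 + 0.143 for k = 2. For k ≥ 3, t⁻ = 1.

By (B), 0 < κ_j − κ_{j−1} < ln 2. In (6), if both exponents are positive, their sum is therefore at most ln 2 + 2γ.

For (5), note that K′(j,j) ≥ κ_j for all j ≥ 1. Indeed 9γ > κ₁, and the increments of K′(j,j) exceed ln 2. By symmetry take k ≥ l.

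- If k > l, then A⁻ = 0.
- If k = l ≥ 2, then A^± = κ_l − κ_{l−1} < ln 2.
- If k = l = 1, then A^± = κ₁ − 3γ < 0.55.

Thus (7) holds.

*Proof of Theorem 1(b).* Suppose that the XY two-point function decays exponentially at β = 1.76. We show that model (iii) satisfies (O). The passage from spins to height covariances follows Ref. [16].

By Fourier expansion, μ_Λ is dual to a free-boundary model of angles φ on the faces of the triangulation. Each square edge carries the weight exp(β cos ∇φ). Each diagonal carries the Villain weight Σ_k d(k)e^{ik∇φ}.

A Villain edge is a limit of chains of cosine edges [7], so (G) and (D) apply. Identifying the two faces of each plaquette gives a square-lattice XY model. By (G), the two-point function g of φ decays exponentially, uniformly in Λ.

Let f and f′ be distinct square edges, with dual edges ab and cd. Put X = φ_a − φ_b and X′ = φ_c − φ_d. Duality gives

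|μ_Λ(∇_f h ∇_{f′} h)| = β² |⟨sin X sin X′⟩|.

Let ρ = max{g_ac g_bd, g_ad g_bc}. By (D), both ⟨cos(X ± X′)⟩ are at most g_ab g_cd + ρ. By (G), their average is at least g_ab g_cd. Hence |⟨sin X sin X′⟩| ≤ ρ, and the gradient covariances decay exponentially.

For u₁ ≤ v₁, write h_u as a sum of gradients along the ray to the left of u. Write h_v using the ray to the right of v. These rays have no common edge, even if u = v. Summing the covariances gives

|μ_Λ(h_u h_v)| ≤ C e^{−c|u−v|}, uniformly in Λ.  (9)

Since h has mean zero, Y_n/n has mean ½ and variance O(1/n).

It remains to check convergence. The characteristic function of finitely many square-edge gradients is a local expectation of the angles:

⟨∏_f exp β[cos(∇_f φ + s_f) − cos ∇_f φ]⟩.

By (G), it converges to a translation-invariant limit. By (9), h_u is approximated in L², uniformly in Λ, by h_u minus the average of h over u + J_n. This is a function of finitely many such gradients. So μ_Λ converges to a translation-invariant probability measure.

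Thus (O) holds, contradicting Proposition 4. By (S), the XY two-point function at β = 1.76 is at least 1/(8|u|). By (G), the bound extends to larger β and to all clock models. ∎

### D. The results associated with the NN

*Proof of Theorem 2(a).* At T₀ we have m = 0. Use the clusters of Sec. III A with d ≡ 1. Clusters contained in Λ contribute nothing to ⟨y(h_0)⟩, and plus spins have y ≥ y(0). Hence

y(0) ⟨cos θ_0⟩_Λ = ⟨y(h_0)⟩_Λ ≥ y(0) P(0 is joined to the exterior).

This probability tends to zero, so the limiting law of h_0 is invariant under R. It is also invariant under h ↦ −h, and is therefore uniform. In particular ⟨cos kθ_0⟩_Λ → 0 for k ≢ 0 mod q.

Fix a box Λ. With probability tending to 1, each sampled site u_j has a translate of Λ about it containing no other sampled site. If k_j ≢ 0, pinning all spins outside that translate gives, for every T ≥ T₀,

0 ≤ ⟨cos Σ_i k_i θ_{u_i}⟩_{torus,T} ≤ ⟨cos k_j θ_0⟩_{Λ,T₀}.

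The sine expectations vanish. So every nontrivial Fourier coefficient of the sampled law tends to zero, uniformly in T ≥ T₀. ∎

Ref. [1] estimates T_c¹ by intersecting the output magnitude with the line 2T/(πq) + 0.70712. By Theorem 2(a), the mean magnitude tends to a constant R_∞ above T_c². Any limit of these intersections above T_c² must equal

(πq/2)(R_∞ − 0.70712),

a number fixed by q and the trained weights. For q = 8, Theorem 1(a) makes the limiting output flat on all of T ≥ 0.846. This range contains the reported estimates 0.884(7) and 0.890(15).

*Proof of Theorem 2(b).* The repair is elementary. In a box of side L, average |L⁻² Σ_u e^{iθ_u}|² over L³ independent configurations. Call the result S_free or S_fix, according to the boundary condition. Give the NN two constant vectors, whose entries are respectively

1{L² S_free ≥ 1/ε}  and  1{S_fix ≥ ε}.

Each is one of its training vectors.

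Each S has mean s ≥ L⁻² by (G), and variance at most s/L³. Hence S/s → 1 in probability. By (G) and the argument for (8), L² s_free → χ and s_fix → m².

Apart from cases of equality, the limiting labels therefore report whether χ > 1/ε and whether m² > ε. Both χ and m are monotone in T. As ε → 0, the two switching temperatures converge to T_c¹ and T_c². ∎

## V. Discussions and Conclusions

For every q ≥ 9, the square-lattice clock model with the cosine interaction has an ordered phase, a massless phase and a paramagnetic phase. The certified massless interval ends at β_q, which grows as q² ln 2/(4π²). In this range of q, the two temperatures located by the modified NN are provably different.

Theorem 2 includes q = 6 and 8. It shows that the agreement with T_c¹ found in Ref. [1] is a finite-size feature of that sampling rule. It also gives inputs for which the same trained network is consistent. All of the physical information is then in those inputs.

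The results have limits. For 5 ≤ q ≤ 8 the two bounds of Theorem 1 do not overlap, so separation of the transitions is not obtained. We prove neither the BKT essential singularities nor a power-law upper bound on G. Theorem 2(b) gives no rate of convergence, and we report no new numerical estimate of either temperature.
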